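\documentclass[onecolumn,aps,pra,amsmath,amssymb]{revtex4-2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{Optimal coherence-enhanced orthogonalization of quenched free fermions coupled to a localized defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a delta defect of strength $k$, switched on at the centre of a harmonic trap, can suppress the Loschmidt echo of $N$ free fermions. The effect of initial coherence on this decay has so far been described by a power law fitted to numerical data for one and two particles. We show that, up to half a trap period, the single-particle echo operator is the Cayley transform of a positive operator. This lets us minimize the echo over all many-body states. For $N\ge2$ and superpositions of $M$ even levels, the shortest orthogonalization time is of order $\max\{1/M,\,1/(k\sqrt M),\,1/(k^2N)\}$ whenever this scale is short compared with the trap period. Without coherence, $M$ is replaced by $N$. At fixed $k$ and large $N$ we also obtain the constants: the time is $\pi^2/(k\sqrt{2N})$ for diagonal states and $\pi^3/(2k^2N)$ for unrestricted states, so the ultimate speed-up is quadratic. Finally, we derive the fitted law at short times, with exponents $\pm1/2$, and prove that it fails for large superpositions.
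\end{abstract}

\maketitle

\section{Introduction}

A single scatterer can make the ground state of a large Fermi gas orthogonal to the unperturbed one~\cite{Anderson}. The dynamical version of this orthogonality catastrophe~\cite{Nozieres} is described by the Loschmidt echo (LE) $\nu(t)$, which can be measured in cold atoms by Ramsey interferometry~\cite{Goold,Knap,Cetina}. The LE is also the characteristic function of the Kirkwood--Dirac quasiprobability distribution of the work done by the scatterer~\cite{Tutorial}.

Donelli, De Chiara, Scazza and Gherardini~\cite{Long,Short} found that coherence in the initial state accelerates the decay of the LE. They studied one and two trapped fermions, prepared in particular superpositions of $M$ levels and quenched by a delta defect of strength $k$. Their data were fitted by
\begin{equation}\label{eq:fit}
|\nu(t)|\sim1-\beta(t)M^{\gamma(t)},
\end{equation}
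with $\gamma>0$ for the superpositions and $\gamma<0$ for their dephased counterparts. The fit leaves open which states are best, how large the gain can be, and what happens for more particles.

Existing quantum speed limits do not settle these questions. Fogarty \textit{et al.}~\cite{Fogarty} bounded the orthogonalization time of an initial eigenstate by the variance of the work and by its average. For a delta defect the variance diverges~\cite{Long}, and a superposition is not an eigenstate.

In this paper, we optimize over all initial states of $N$ fermions. Times are measured in units of the inverse trap frequency. We prove that, for $0<t\le\pi$, the smallest echo attainable with $M\ge N$ even levels (and the odd levels between them) satisfies
\begin{equation}\label{eq:main}
\Big|\min|\nu(t)|-\cos\Big(\tfrac12\min\{\vartheta,\pi\}\Big)\Big|\le k\sqrt{2\pi t},
\end{equation}
where
\begin{equation}\label{eq:vartheta}
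\vartheta=\frac{kt}{\pi}\sqrt{2J},\qquad J=\min\{M,\pi N/t\}.
\end{equation}
For diagonal states the same law holds with $J=N$. Coherence thus lets $N$ fermions act on the defect like a Fermi sea of $J$ particles, and the Pauli principle caps $J$ at $\pi N/t$. Equation~\eqref{eq:main} gives the asymptotically exact orthogonalization times for large $N$. For few particles or strong coupling, we give an exact criterion for orthogonality and determine these times up to universal constants. All results are analytical.

Several tools are borrowed. The reduction of a point interaction to a Volterra equation is standard~\cite{Adami}. The minimal overlap produced by a unitary is known to be set by the spread of its eigenphases~\cite{Childs,Acin}. We also use the canonical angles of a matrix~\cite{Furtado,Wang} and a Bessel-inequality argument in the manner of Li and Yau~\cite{LiYau}. The new ingredient is the positivity of the finite-time echo operator derived in Sec.~\ref{sec:cayley}, which makes these tools effective at every coupling.

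The paper is organized as follows. Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:cayley} solves the single-particle dynamics. In Sec.~\ref{sec:min} we minimize the many-body echo, and in Sec.~\ref{sec:work} we relate it to the work. The scaling laws are derived in Sec.~\ref{sec:scaling}. Sections~\ref{sec:one} and \ref{sec:two} treat one and two particles, including the states of Refs.~\cite{Long,Short}. We conclude in Sec.~\ref{sec:concl}. The longer estimates are proved in the Appendices.

\section{Model}\label{sec:model}

In the units of Ref.~\cite{Long}, the single-particle Hamiltonians before and after the quench are
\begin{equation}
h=-\frac{d^2}{dx^2}+\frac{x^2}{4},\qquad h'=h+k\,\delta(x),\qquad 0<k<\infty .
\end{equation}
The trap period is $2\pi$, and we assume $0<t\le\pi$ throughout. Let $H$ and $H'$ be the corresponding $N$-fermion Hamiltonians. The LE of a state $\rho$ is
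\begin{equation}
\nu(t)=\Tr\big[e^{-iH't}\rho\,e^{iHt}\big]=\Tr\big[\rho\,{\wedge^N}W\big],\qquad W=e^{iht}e^{-ih't},
\end{equation}
where $\wedge^NW$ applies $W$ to every particle. We write $\rho_1$ for the one-body density matrix, so that $0\le\rho_1\le1$ and $\Tr\rho_1=N$.

The echo operator $W$ is the identity on odd states. We denote the even levels by $\ket j$, $j\ge0$, with energies $E_j=2j+1/2$ and wave-functions $\psi_j$. Signs are chosen so that $\psi_j(0)>0$, which absorbs the alternating phase of Ref.~\cite{Long}. The weights
\begin{equation}
d_j=\psi_j(0)^2=\frac{1}{\sqrt{2\pi}\,4^j}\binom{2j}{j}
\end{equation}
decrease with $j$, and $S(L)=\sum_{j<L}d_j=2Ld_L$. Wallis' inequalities $[\pi(j+\frac12)]^{-1/2}\le4^{-j}\binom{2j}{j}\le[\pi(j+\frac14)]^{-1/2}$ give
\begin{equation}\label{eq:wallis}
d_j\le\frac1{\pi\sqrt{E_j}},\qquad \frac{\sqrt2}{\pi}\Big(\sqrt L-\frac14\Big)\le S(L)\le\frac{\sqrt{2L}}{\pi}.
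\end{equation}

For $N\le M\le\infty$, let $\mathcal H_M$ be the span of the lowest $2M$ levels, and let $P$ project on its $M$ even levels. We compare two quantities:
\begin{itemize}
\item $\mathcal L_{N,M}(t)$, the infimum of $|\nu(t)|$ over all $N$-fermion states built on $\mathcal H_M$;
\item $\mathcal L^{\rm diag}_N(t)$, the infimum over diagonal states, that is, mixtures of Fock states of $h$, with no restriction on the levels.
\end{itemize}
The orthogonalization times $\tau_{N,M}$ and $\tau_N^{\rm diag}$ are the earliest times at which they vanish. We abbreviate
\begin{equation}
f(x)=\cos\Big(\tfrac12\min\{x,\pi\}\Big),\qquad \varepsilon=k\sqrt{2t/\pi}.
\end{equation}
The letters $c,C$, and the constants implied by $O(\cdot)$, are positive and independent of $N,M,k,t$ and of the state.

\section{Echo operator as a Cayley transform}\label{sec:cayley}

Let $F$ map a wave-function to its unperturbed amplitude at the defect during the time window:
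\begin{equation}
(F\psi)(s)=(e^{-ihs}\psi)(0),\qquad 0\le s\le t .
\end{equation}
It annihilates odd states, and $F\ket j=\sqrt{d_j}\,e_j$ with $e_j(s)=e^{-iE_js}$. The functions $e_j/\sqrt\pi$ are orthonormal on $[0,\pi]$, so every $v\in L^2[0,t]$ obeys
\begin{equation}\label{eq:bessel}
\sum_j|\langle e_j,v\rangle|^2\le\pi\|v\|^2 .
\end{equation}
Since $d_j\to0$, $F$ is compact. It is also injective on even states. Indeed, $e^{is/2}F\psi$ is the boundary value of a Hardy-class power series in $e^{-2is}$, which cannot vanish on an arc unless it is zero (F. and M. Riesz theorem).

The unperturbed propagator from the origin to itself is
\begin{equation}\label{eq:g}
g(s)=\sum_jd_je^{-iE_js}=\frac{e^{-i\pi/4}}{\sqrt{4\pi\sin s}},\qquad0<s<\pi .
\end{equation}
Define $(Gv)(s)=\int_0^sg(s-s')v(s')\,ds'$ on $L^2[0,t]$. Duhamel's formula (Appendix~\ref{app:duhamel}) gives
\begin{equation}\label{eq:volterra}
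W=1-ikF^\dagger(1+ikG)^{-1}F,\qquad B\equiv\tfrac12(G+G^\dagger)=\tfrac12FF^\dagger\ge0 .
\end{equation}

The phase of $g$ is constant for half a trap period, and this is the key fact. Let a bar denote complex conjugation of an integral kernel, which preserves positivity. Equation~\eqref{eq:g} says that $\bar G=iG$. Hence $\bar B=\frac i2(G-G^\dagger)$, and
\begin{equation}\label{eq:split}
1+ikG=1+k\bar B+ikB,\qquad\bar B\ge0 .
\end{equation}
In particular $\|(1+ikG)^{-1}\|\le1$. With $R=(1+k\bar B)^{-1}$ we have
\begin{equation}
F^\dagger\Big(R^{-1}+\frac{ik}2FF^\dagger\Big)^{-1}F=F^\dagger RF\Big(1+\frac{ik}2F^\dagger RF\Big)^{-1}.
\end{equation}
Substituting in Eq.~\eqref{eq:volterra}, we obtain the following. \emph{For all $k>0$ and $0<t\le\pi$,}
\begin{equation}\label{eq:cayley}
W=\frac{1-iK}{1+iK}=e^{-i\Phi},\qquad K=\frac12F^\dagger\big(k^{-1}+\bar B\big)^{-1}F,\qquad\Phi=2\arctan K .
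\end{equation}

The operator $K$ is compact, increases with $k$, and is strictly positive on even states. Its nonzero eigenvalues $\kappa_1\ge\kappa_2\ge\dots$ are those of the problem
\begin{equation}\label{eq:pencil}
kBv=\kappa\,(1+k\bar B)v
\end{equation}
on the interval $[0,t]$. The eigenphases $\phi_i=2\arctan\kappa_i$ lie in $(0,\pi)$, however strong the defect is. Setting $A=F^\dagger F$, we also have
\begin{equation}\label{eq:order}
0\le\Phi\le2K\le kA .
\end{equation}

\section{Minimal echo of many-body fermionic states}\label{sec:min}

For finite $M$, write $PWP=X-iY$, where $X=P\cos\Phi\,P$ and $Y=P\sin\Phi\,P$. On the range of $P$ we have $Y>0$. Define the canonical angles $\pi>\alpha_1\ge\dots\ge\alpha_M>0$ and orthonormal vectors $v_i$ by
\begin{equation}
Y^{-1/2}XY^{-1/2}v_i=\cot\alpha_i\,v_i .
\end{equation}
Let $\alpha=\sum_i\alpha_i\ket{v_i}\bra{v_i}$. Since $\cot\alpha-i=e^{-i\alpha}/\sin\alpha$,
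\begin{equation}\label{eq:sector}
PWP=T^\dagger e^{-i\alpha}T,\qquad T=(\sin\alpha)^{-1/2}Y^{1/2},
\end{equation}
and $T$ is invertible. On odd levels we put $T=1$ and $\alpha=0$. For $M=\infty$ we take $T=1$ and $\alpha_i=\phi_i$. The relevant total phase is
\begin{equation}
\Theta_{N,M}=\alpha_1+\dots+\alpha_N .
\end{equation}

The eigenvalues of $\wedge^Ne^{-i\alpha}$ are $e^{-ix}$ with $0\le x\le\Theta_{N,M}$. If $\Theta_{N,M}<\pi$, every state on $\mathcal H_M$ therefore obeys
\begin{equation}\label{eq:lower}
{\rm Re}\big(e^{i\Theta_{N,M}/2}\nu\big)\ge\mu\cos(\Theta_{N,M}/2),
\end{equation}
where $\mu>0$ is the lowest eigenvalue of $\wedge^N(T^\dagger T)$.

For the converse, let $\Psi_m$ be the normalized Slater determinant of $T^{-1}v_1,\dots,T^{-1}v_m$ and $N-m$ odd levels. Its echo is $r_me^{-i\Theta_{m,M}}$, with $0<r_m\le1$ and $r_0=1$. The number of odd particles is conserved, so superpositions and mixtures of the $\Psi_m$ both realize every convex combination of these values. There are two cases.
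\begin{itemize}
\item If $\Theta_{N,M}<\pi$, the segment joining the echoes of $\Psi_0$ and $\Psi_N$ crosses the bisector at distance $\frac{2r_N}{1+r_N}\cos(\Theta_{N,M}/2)\le\cos(\Theta_{N,M}/2)$ from the origin.
\item Otherwise, let $m$ be the first index with $\Theta_{m,M}\ge\pi$. The echoes of $\Psi_0$, $\Psi_{m-1}$ and $\Psi_m$ leave no angular gap larger than $\pi$, because $\alpha_m<\pi$. Their convex hull contains the origin.
\end{itemize}
We have proved that \emph{the echo can vanish if and only if $\Theta_{N,M}\ge\pi$, and}
\begin{equation}\label{eq:opt}
\mu f(\Theta_{N,M})\le\mathcal L_{N,M}\le f(\Theta_{N,M}).
\end{equation}
For $M=\infty$ we have $\mu=1$, so the unrestricted problem is solved exactly:
\begin{equation}\label{eq:exact}
\mathcal L_{N,\infty}(t)=f\Big(2\sum_{i\le N}\arctan\kappa_i\Big).
\end{equation}

The same construction applies to diagonal states. The Fock state containing the lowest $m$ even levels and $N-m$ odd ones has a nonzero echo with phase $-\Theta_{m,m}$. The $\cot\alpha_i$ are min--max values of $\langle X\rangle/\langle Y\rangle$, so the angles for $M=m-1$ interlace those for $M=m$. Hence $0<\Theta_{m,m}-\Theta_{m-1,m-1}<\pi$, and the two cases above give
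\begin{equation}\label{eq:diagup}
\mathcal L_N^{\rm diag}\le f(\Theta_{N,N}).
\end{equation}

\section{Work done by the defect and quantum speed limit}\label{sec:work}

Let $n(s)$ be the density at $x=0$ at time $s$ under the unperturbed evolution. The average work of the quench is $\langle w\rangle=k\,n(0)$. Since $\wedge^NW$ is generated by the second quantization of $\Phi\ge0$, the inequality $|1-e^{-ix}|\le x$ and Eq.~\eqref{eq:order} yield
\begin{equation}\label{eq:work}
|1-\nu(t)|\le\Tr[\rho_1\Phi]\le k\Tr[\rho_1A]=k\int_0^tn(s)\,ds .
\end{equation}
For stationary states the right-hand side is $\langle w\rangle t$, and we recover the work bound of Ref.~\cite{Fogarty}. A non-stationary state can do better by sending more particles through the defect during $[0,t]$.

The Pauli principle limits this gain. Let $a_1\ge a_2\ge\dots$ be the eigenvalues of $kPAP$. They are also the nonzero eigenvalues of
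\begin{equation}
kFPF^\dagger=k\sum_{j<M}d_j\ket{e_j}\bra{e_j}.
\end{equation}
By Ky Fan's principle, $\sum_{i\le N}a_i$ is the maximum of $kt\sum_{j<M}d_jx_j$, where $x_j=\|Qe_j\|^2/t$ and $Q$ runs over rank-$N$ projectors on $L^2[0,t]$. We have $0\le x_j\le1$, and Eq.~\eqref{eq:bessel} gives $\sum_{j<M}x_j\le J$. As $d_j$ decreases, $\sum d_jx_j$ is at most the linear interpolation of $S$ at $J$. By Eq.~\eqref{eq:wallis} and concavity, this is at most $\sqrt{2J}/\pi$.

This proves the upper bound in
\begin{equation}\label{eq:pauli}
\vartheta-3\varepsilon\le\sum_{i\le N}a_i\le\vartheta .
\end{equation}
The lower bound is proved in Appendix~\ref{app:pauli}. Taking $N=1$ and $M=\infty$ shows that $\|kA\|\le\varepsilon$.

For $M=\infty$, Eqs.~\eqref{eq:order} and \eqref{eq:pauli} give $\sum_{i\le N}\kappa_i\le k\sqrt{Nt/2\pi}$. The concavity of $\arctan$ and Eq.~\eqref{eq:exact} now imply that \emph{every $N$-fermion state satisfies}
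\begin{equation}\label{eq:qsl}
|\nu(t)|\ge f\bigg(2N\arctan\sqrt{\frac{k^2t}{2\pi N}}\bigg).
\end{equation}
For $N\ge2$ this is the speed limit
\begin{equation}\label{eq:qsltime}
\tau_{N,\infty}\ge\min\Big\{\pi,\ \frac{2\pi N}{k^2}\tan^2\frac{\pi}{2N}\Big\}.
\end{equation}
It involves no moment of the energy or of the work. We show next that it is asymptotically attained.

\section{Scaling laws}\label{sec:scaling}

\subsection{Sharp law for many fermions}\label{sec:sharp}

Equation~\eqref{eq:main} reads $|\mathcal L_{N,M}-f(\vartheta)|\le\pi\varepsilon$. It is trivial for $\varepsilon>1/2$, so let $\varepsilon\le1/2$. From $\|k\bar B\|=\|kA\|/2\le\varepsilon/2$ we get $kA/(2+\varepsilon)\le K\le kA/2$. Since $\sin\Phi=2K/(1+K^2)$ and $\cos\Phi\ge1-2K^2$,
\begin{equation}\label{eq:sincos}
\frac{kA}{(1+\varepsilon/2)(1+\varepsilon^2/4)}\le\sin\Phi\le kA,\qquad1-\frac\varepsilon2\,kA\le\cos\Phi\le1 .
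\end{equation}
Thus $X>0$, and the $\tan\alpha_i$ are the min--max values of $\langle Y\rangle/\langle X\rangle$. Using $a_i\le\varepsilon$ and $x-x^3/3\le\arctan x\le x$, we find $(1-\varepsilon)a_i\le\alpha_i\le(1+\varepsilon)a_i$. By Eq.~\eqref{eq:pauli},
\begin{equation}\label{eq:Theta}
(1-\varepsilon)(\vartheta-3\varepsilon)\le\Theta_{N,M}\le(1+\varepsilon)\vartheta .
\end{equation}
Moreover $T^\dagger T\ge T^\dagger\cos\alpha\,T=X$ on the range of $P$, so
\begin{equation}\label{eq:mu}
\mu\ge\prod_{i\le N}(1-\varepsilon a_i/2)\ge1-\varepsilon\vartheta/2 .
\end{equation}

The function $f$ is non-increasing, has Lipschitz constant $1/2$, and vanishes beyond $\pi$. Inserting Eqs.~\eqref{eq:Theta} and \eqref{eq:mu} in Eq.~\eqref{eq:opt} therefore gives
\begin{equation}
f(\vartheta)-\pi\varepsilon\le\mathcal L_{N,M}\le f(\vartheta)+\frac{\pi+3}2\,\varepsilon ,
\end{equation}
which proves Eq.~\eqref{eq:main}.

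For diagonal states, let $\vartheta_N=kt\sqrt{2N}/\pi$ be the value of $\vartheta$ at $M=N$. Given a Fock state, replace $P$ by the projector on its set $I$ of occupied even levels. Then $\sum_ia_i=kt\sum_{j\in I}d_j\le\vartheta_N$. By the estimates above, its echo is $re^{-ix}$ with $0\le x\le(1+\varepsilon)\vartheta_N$ and $r\ge1-\varepsilon\vartheta_N/2$. The argument of Eq.~\eqref{eq:lower} then applies to any mixture of Fock states. Together with Eq.~\eqref{eq:diagup}, it yields
\begin{equation}\label{eq:maindiag}
\big|\mathcal L_N^{\rm diag}(t)-f(\vartheta_N)\big|\le k\sqrt{2\pi t}.
\end{equation}

These estimates also locate the exact zeros. For $\varepsilon\le1/2$, the minimal echo is positive if $(1+\varepsilon)\vartheta<\pi$, and it vanishes if $(1-\varepsilon)(\vartheta-3\varepsilon)\ge\pi$. The equation $\vartheta=\pi$ is solved at
\begin{equation}\label{eq:tbar}
\bar t=\max\Big\{\frac{\pi^2}{k\sqrt{2M}},\frac{\pi^3}{2k^2N}\Big\},\qquad\bar\varepsilon^{\,2}\equiv\frac{2k^2\bar t}{\pi}=\max\Big\{\frac{\sqrt2\,\pi k}{\sqrt M},\frac{\pi^2}{N}\Big\}.
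\end{equation}
The ratio $\vartheta/\sqrt t$ is non-decreasing in $t$. Hence the first condition holds for $t\le\bar t(1-C\bar\varepsilon)$, and the second at $t=\bar t(1+C\bar\varepsilon)$. \emph{If $\bar t\le\pi/2$ and $\bar\varepsilon\le c$, then}
\begin{equation}\label{eq:tau}
\tau_{N,M}=\bar t\,\big[1+O(\bar\varepsilon)\big],
\end{equation}
\emph{and the same holds for $\tau^{\rm diag}_N$ with $M=N$.}

In particular, for any fixed $k$ and $N\to\infty$,
\begin{equation}\label{eq:quadratic}
\tau_N^{\rm diag}\simeq\frac{\pi^2}{k\sqrt{2N}},\qquad\tau_{N,\infty}\simeq\frac{\pi^3}{2k^2N},\qquad\frac{\tau_{N,\infty}}\pi\simeq\Big(\frac{\tau_N^{\rm diag}}\pi\Big)^2 .
\end{equation}
The speed-up from coherence grows as $\sqrt{M/N}$ and saturates at $M\simeq2k^2N^2/\pi^2$. The saturated time matches the speed limit~\eqref{eq:qsltime}.

\subsection{Arbitrary perturbation strength}\label{sec:any}

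When $N$ is small or $k^2\gtrsim M$, the error in Eq.~\eqref{eq:tau} is not small. Appendix~\ref{app:strong} covers these regimes too. Put
\begin{equation}
t_*=\max\Big\{\frac1M,\ \frac1{k\sqrt M},\ \frac1{k^2N}\Big\}.
\end{equation}
\emph{For all $k>0$ and $2\le N\le M\le\infty$,}
\begin{equation}\label{eq:all}
\tau_{N,M}\ge c\min\{t_*,1\},\qquad\text{and}\qquad\tau_{N,M}\le Ct_*\quad\text{if }t_*\le c .
\end{equation}
\emph{The same bounds hold for $\tau_N^{\rm diag}$ with $t_*=\max\{1/N,1/(k\sqrt N)\}$.}

The latter lower bound holds for every state commuting with $H$, even one that superposes degenerate Fock states. Coherence between different energies is therefore necessary for any speed-up beyond a constant factor. For a strong defect, $k^2\gg M$, the speed-up is of order $M/N$.

\subsection{Short times}\label{sec:short}

At short times the echo of an arbitrary state is fixed by its density at the defect. Appendix~\ref{app:short} proves that \emph{for any $N$-fermion state on $\mathcal H_M$, if $Mt\le1$ and $kt\sqrt M\le1$, then}
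\begin{equation}\label{eq:short}
|\nu(t)|=1-b(t)\,n(0)+O(k^2t^2M),
\end{equation}
\emph{where}
\begin{equation}\label{eq:b}
b(t)=\frac4k\,{\rm Re}\Big[e^{\zeta^2}\erfc\zeta-1+\frac{2\zeta}{\sqrt\pi}\Big],\qquad\zeta=\frac{e^{i\pi/4}k\sqrt t}{2}.
\end{equation}
The limiting forms are
\begin{equation}\label{eq:blimits}
b(t)\simeq\frac{\sqrt2}{3\sqrt\pi}\,k^2t^{3/2}\quad(k^2t\ll1),\qquad b(t)\simeq\sqrt{\frac{8t}\pi}\quad(k^2t\gg1).
\end{equation}
For a fixed state with $n(0)>0$ and bounded $k^2t$, the remainder is smaller than the main term by a factor of order $\sqrt t$.

Since $n(0)=\langle w\rangle/k$, the initial loss of the echo is proportional to the average work. This makes quantitative a correlation observed in Ref.~\cite{Long}. A non-analytic $t^{3/2}$ onset was found earlier for an impurity in a three-dimensional Fermi sea~\cite{Parish}.

\section{Case-study 1: Single particle}\label{sec:one}

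\subsection{Optimal states}

For $N=1$, Eqs.~\eqref{eq:exact} and \eqref{eq:qsl} become
\begin{equation}\label{eq:one}
\min|\nu(t)|^2=\frac1{1+\kappa_1^2}\ge\frac1{1+k^2t/2\pi}.
\end{equation}
No single-particle state orthogonalizes within half a trap period. This extends to all states the incomplete orthogonalization seen numerically in Ref.~\cite{Short}. The optimum is an equal superposition of the top eigenvector of $K$ and any odd state.

Partial orthogonalization can still be fast. By Eq.~\eqref{eq:one} and Appendix~\ref{app:strong}, the shortest time needed to reach $|\nu|^2=1/2$ on $\mathcal H_M$ is of order $\max\{1/M,1/k^2\}$, whenever this scale is small.

\subsection{Uniform superposition}

Consider the state $\chi=M^{-1/2}\sum_{j<M}\ket j$ of Ref.~\cite{Short} and its dephased version. For large $M$, their densities at the defect are
\begin{equation}\label{eq:dens}
n_{\rm coh}=\frac1M\Big(\sum_{j<M}\sqrt{d_j}\Big)^2\simeq\frac{8\sqrt2}{9\pi}M^{1/2},\qquad n_{\rm diag}=\frac{S(M)}M\simeq\frac{\sqrt2}\pi M^{-1/2}.
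\end{equation}
The first expression is equivalent to the average work computed in Ref.~\cite{Short}.

Equation~\eqref{eq:short} now yields Eq.~\eqref{eq:fit}, when the short-time limit is taken first. The exponents are $\gamma=1/2$ with coherence and $\gamma=-1/2$ without, and $\beta(t)\propto b(t)$. The powers $3/2$ and $1/2$ in Eq.~\eqref{eq:blimits} are consistent with the fits $\beta\propto t^{1.48},t^{1.27},t^{0.58}$ reported in Ref.~\cite{Short} for $k=1,10,100$. No state on $\mathcal H_M$ has a larger exponent, because $n(0)\le S(M)$ for any $N$. The state $\chi$ asymptotically attains $8/9$ of this maximum.

The growth with $M$ does not persist at fixed $k$ and $t$. By orthogonality of the $e_j$, $\|F\psi\|^2\le\pi\sum_jd_j|\langle j|\psi\rangle|^2$. Equation~\eqref{eq:work} then gives
\begin{equation}\label{eq:break}
|1-\nu(t)|\le\frac{\pi kS(M)}{M}\le k\sqrt{\frac2M}
\end{equation}
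for both states, and for any choice of phases in $\chi$. Both echoes tend to one as $M\to\infty$, so Eq.~\eqref{eq:fit} with $\gamma>0$ describes only a transient range of $M$. Physically, the defect is nearly transparent to the high levels that dominate a large uniform superposition.

\section{Case-study 2: Two fermions}\label{sec:two}

For $N=2$, Eqs.~\eqref{eq:exact} and \eqref{eq:qsl} give
\begin{equation}
\min|\nu(t)|=\frac{\max\{0,1-\kappa_1\kappa_2\}}{\sqrt{(1+\kappa_1^2)(1+\kappa_2^2)}}\ge\frac{4\pi-k^2t}{4\pi+k^2t}.
\end{equation}
Unlike one particle, two fermions can become exactly orthogonal, and this happens precisely when $\kappa_1\kappa_2\ge1$. For large $k$, Eqs.~\eqref{eq:qsltime} and \eqref{eq:all} give
\begin{equation}
\frac{4\pi}{k^2}\le\tau_{2,\infty}\le\frac C{k^2}.
\end{equation}
Stationary two-fermion states need a time of at least $c$, however large $k$ is. The speed-up is therefore unbounded already for two particles. For $1\ll M\ll k^2$ the optimal time is of order $1/M$.

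More than one Slater determinant is needed for this. Since ${\rm Re}(e^{i\phi_1/2}W)\ge\cos(\phi_1/2)$, every compression of $W$ has singular values at least $\cos(\phi_1/2)$. A single $N$-particle determinant thus obeys $|\nu(t)|\ge(1+k^2t/2\pi)^{-N/2}>0$.

The two-fermion state of Ref.~\cite{Long} is such a determinant, namely $\ket0\wedge\chi$, now with $\chi=M^{-1/2}\sum_{j=1}^M\ket j$. Its short-time echo follows from Eq.~\eqref{eq:short}, with the constant $d_0$ added to the asymptotic densities in Eq.~\eqref{eq:dens}.

At general times its echo is $\nu=W_{00}W_{\chi\chi}-W_{0\chi}W_{\chi0}$. Unitarity bounds both $|W_{0\chi}|^2$ and $|W_{\chi0}|^2$ by $1-|W_{\chi\chi}|^2\le2|1-W_{\chi\chi}|$. Proceeding as for Eq.~\eqref{eq:break},
\begin{equation}
|\nu(t)-W_{00}(t)|\le3k\sqrt{2/M}.
\end{equation}
Replacing $\chi$ by $\ket j$ and averaging over $j$ gives the same bound for the dephased state. For large $M$, both echoes reduce to that of the ground-state particle alone.

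\section{Conclusions}\label{sec:concl}

We have determined the largest effect that initial coherence can have on the orthogonalization of free fermions by a localized defect. The positivity of the operator $K$ reduces the optimization over many-body states to a sum of $N$ single-particle angles. The resulting laws hold for any particle number and replace the fit~\eqref{eq:fit}, which we recover at short times.

Three effects limit the speed: the bandwidth of the initial state, the phase shift of the defect, and the number of fermions that the Pauli principle allows through the defect in a given time. They correspond to the three terms of $t_*$. For many fermions at fixed coupling the last one sets the ultimate limit, and coherence gives a quadratic speed-up.

\subsection{Outlooks}

Our results assume a repulsive, centred defect and $t\le\pi$. At later times the phase of $g$ changes and Eq.~\eqref{eq:split} no longer holds. For small $N$ or $k^2\gtrsim M$ we have an exact criterion, but we have evaluated the orthogonalization time only up to constants. The optimal states also use the odd levels as an unperturbed reference. It would be interesting to find the optimum for an off-centre or mobile impurity, where this reference is absent.

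\appendix

\section{Derivation of the integral equation}\label{app:duhamel}

For $\eta>0$ let $\ket{\delta_\eta}=\sum_je^{-\eta E_j}\sqrt{d_j}\ket j$ and $h_\eta=h+k\ket{\delta_\eta}\bra{\delta_\eta}$. Define $F_\eta=Fe^{-\eta h}$, and let $G_\eta$ be the Volterra operator with kernel $g_\eta(s)=\bra{\delta_\eta}e^{-ihs}\ket{\delta_\eta}$. Comparing kernels gives $G_\eta+G_\eta^\dagger=F_\eta F_\eta^\dagger$.

The perturbation is bounded, so Duhamel's formula applies. For $u(s)=\bra{\delta_\eta}e^{-ih_\eta s}\ket\psi$ it gives
\begin{equation}
u=F_\eta\psi-ikG_\eta u,\qquad e^{iht}e^{-ih_\eta t}\psi=\psi-ikF_\eta^\dagger u .
\end{equation}
This is Eq.~\eqref{eq:volterra} for the regularized problem.

Now let $\eta\to0$. Since $\sum d_j/E_j<\infty$, the vector $h^{-1/2}\ket{\delta_\eta}$ converges in norm. Hence $h_\eta^{-1}\to h'^{-1}$ in norm, and the propagators converge strongly. Also $F_\eta\to F$ in norm, because $F$ is compact.

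The binomial series gives $g_\eta(s)=[4\pi i\sin(s-2i\eta)]^{-1/2}$, and $|\sin(s-2i\eta)|\ge|\sin s|$. By dominated convergence $g_\eta\to g$ in $L^1(0,\pi)$, so $G_\eta\to G$ in norm. Therefore $G+G^\dagger=FF^\dagger$. Then $1+ikG$ is invertible by Eq.~\eqref{eq:split}, and Eq.~\eqref{eq:volterra} follows in the limit.

\section{Lower bound on the sum of eigenvalues}\label{app:pauli}

The functions $u_m(s)=t^{-1/2}e^{-is/2-2\pi ims/t}$, $m\in\mathbb Z$, form an orthonormal basis of $L^2[0,t]$. With $y_j=jt/\pi$,
\begin{equation}
|\langle u_m,e_j\rangle|^2=t\,\frac{\sin^2\pi(y_j-m)}{\pi^2(y_j-m)^2}.
\end{equation}
Let $Q$ project on $u_0,\dots,u_{N-1}$. Let $L$ be the number of indices $j<M$ with $y_j\le N-1$, so that $L\ge J-\pi/t$. Since $\sum_{r\ge0}(x+r)^{-2}\le2/x$ for $x\ge1$, we have for $j<L$
\begin{equation}
1-x_j\le\frac2{\pi^2}\Big[\frac1{1+y_j}+\frac1{N-y_j}\Big].
\end{equation}

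The weights $d_j$ decrease while $1/(N-y_j)$ increases. Reversing the order of the latter sequence can only increase its weighted sum, and $N-y_{L-1-j}\ge1+y_j$. Hence
\begin{equation}
kt\sum_{j<L}d_j(1-x_j)\le\frac{4kt}{\pi^2}\sum_{j\ge0}\frac{d_j}{1+y_j}\le\frac{4kt}{\pi^2}\Big[\frac1{\sqrt{2\pi}}+\sqrt{\frac\pi{2t}}\Big]\le\frac{2(\sqrt\pi+\pi)}{\pi^2}\,\varepsilon\le\varepsilon .
\end{equation}
In the second step we bounded the terms with $j\ge1$ by an integral, using $d_j\le1/(\pi\sqrt{2j})$.

By Eq.~\eqref{eq:wallis} and $\sqrt L\ge\sqrt J-\sqrt{\pi/t}$, we have $ktS(L)\ge\vartheta-\varepsilon-\varepsilon/4$. Thus $\sum_{i\le N}a_i\ge kt\sum_{j<L}d_jx_j\ge\vartheta-3\varepsilon$.

\section{Estimates uniform in the perturbation strength}\label{app:strong}

\subsection{Lower bounds on the time}

We first prove that, for $t\le1/4$ and all $k$,
\begin{equation}\label{eq:Phijj}
\bra j\Phi\ket j\le C\big(t+d_j\sqrt t\big).
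\end{equation}
Write $\psi=\psi_j$ and $E=E_j$. The quantity $\psi'^2+(E-x^2/4)\psi^2$ has derivative $-x\psi^2/2$, so it is largest at $x=0$. Therefore $\psi^2\le4d_j/3$ and $\psi'^2\le Ed_j$ for $|x|\le\sqrt E$.

Set $\ell=\sqrt t+t\sqrt E\le\sqrt E$. Fix a smooth cutoff $q$, supported in $(-1,1)$ and equal to one near zero. Split $\psi=\varphi+r$, with $r(x)=q(x/\ell)\psi(x)$. Since $\varphi$ vanishes near the defect,
\begin{equation}
\xi\equiv(h'-E)\varphi=\ell^{-2}q''(x/\ell)\,\psi+2\ell^{-1}q'(x/\ell)\,\psi'
\end{equation}
does not depend on $k$. From $\ell^2\ge t$ and $\ell\ge t\sqrt E$ we obtain
\begin{equation}
\|r\|^2+t^2\|\xi\|^2\le C\ell d_j\le C\big(t+d_j\sqrt t\big).
\end{equation}

Let $U=e^{-i(h'-E)t}$, so that $W_{jj}=\langle\psi,U\psi\rangle$. The spectral theorem gives $\|(1-U^{\pm1})\varphi\|\le t\|\xi\|$ and
\begin{equation}
|\langle\varphi,(1-U)\varphi\rangle|\le t|\langle\varphi,\xi\rangle|+\tfrac12t^2\|\xi\|^2 .
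\end{equation}
Moreover $\langle\varphi,\xi\rangle=-\langle r,\xi\rangle$, because $\langle\psi,(h-E)\varphi\rangle=0$. Adding the four terms of $\langle\varphi+r,(1-U)(\varphi+r)\rangle$,
\begin{equation}
|1-W_{jj}|\le2\|r\|^2+3t\|r\|\|\xi\|+\tfrac12t^2\|\xi\|^2 .
\end{equation}
On $[0,\pi]$ we have $\phi\le\frac\pi2(1-\cos\phi+\sin\phi)$. Hence $\bra j\Phi\ket j\le\frac\pi{\sqrt2}|1-W_{jj}|$, which proves Eq.~\eqref{eq:Phijj}.

For a state on $\mathcal H_M$, Eqs.~\eqref{eq:work}, \eqref{eq:pauli} and \eqref{eq:Phijj} now give, for $t\le1/4$,
\begin{equation}\label{eq:two}
|1-\nu|\le\min\big\{\vartheta,\ C\big(Mt+\sqrt{Mt}\big)\big\}.
\end{equation}
If $\rho$ commutes with $H$, then $\rho_1$ is diagonal, because $h$ is non-degenerate. Its entries are at most one and sum to $N$. Equation~\eqref{eq:two} then holds with $M$ replaced by $N$, whichever levels are occupied. Requiring $|1-\nu|=1$ gives the lower bounds of Sec.~\ref{sec:any}. Requiring $|1-\nu|\ge1-2^{-1/2}$ gives the bound $c/M$ used in Sec.~\ref{sec:one}.

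\subsection{Upper bounds on the time}

We prove that there are universal constants $t_0,C_0>0$ such that
\begin{equation}\label{eq:claim}
C_0\max\{1/M,1/k^2\}\le t\le t_0\quad\Longrightarrow\quad\alpha_1,\alpha_2>\pi/2 .
\end{equation}

Rescale $[0,t]$ to $[0,1]$. Then $kB$ becomes $k\sqrt t\,B_t$. As $t\to0$, $B_t$ converges in norm to the operator $B_0$ with kernel $\frac12[4\pi i(y-y')]^{-1/2}$, for which
\begin{equation}
\langle v,B_0v\rangle=\frac1{4\pi}\int_0^\infty\frac{d\omega}{\sqrt\omega}\,\Big|\int_0^1e^{i\omega y}v(y)\,dy\Big|^2 .
\end{equation}
Take $v=e^{-i\Omega y}v_0(y)$, with $v_0$ a unit vector in a fixed two-dimensional subspace of $C_c^\infty(0,1)$. As $\Omega\to\infty$, $\langle v,B_0v\rangle\simeq1/(2\sqrt\Omega)$, while $\langle v,\bar B_0v\rangle$ decays faster than any power.

Fix a large $\Omega$. Then $B_t-9\bar B_t\ge c$ on the resulting two-dimensional space, for all $t\le t_0$. By Eq.~\eqref{eq:pencil} and the min--max principle, there is a universal $\sigma$ such that $\kappa_2\ge9$ at the coupling $k_0=\sigma/\sqrt t$.

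Let $K_0$ be the operator $K$ at that coupling, and let $V$ be the span of its two top eigenvectors. Equation~\eqref{eq:bessel} gives $\|(1-P)F^\dagger\|^2\le\pi d_M\le(2M)^{-1/2}$, and $\|F\|^2\le\sqrt{2t/\pi}$. Hence
\begin{equation}
\|(1-P)K_0\|\le\frac\sigma2(\pi Mt)^{-1/4}.
\end{equation}
A unit vector $\psi\in V$ equals $K_0\tilde\psi$ with $\|\tilde\psi\|\le1/9$. For $Mt\ge C_0$ it therefore satisfies $\|(1-P)\psi\|\le0.1$. Consequently
\begin{equation}
\frac{\|(1+K_0)^{-1/2}P\psi\|^2}{\|P\psi\|^2}\le\Big(\frac{10^{-1/2}+0.1}{0.9}\Big)^2<\frac13 .
\end{equation}
Taking $C_0\ge\sigma^2$ ensures $k\ge k_0$, and thus $K\ge K_0$. It follows that
\begin{equation}
\cos\Phi=\frac2{1+K^2}-1\le\frac3{1+K}-1\le\frac3{1+K_0}-1 .
\end{equation}
So $X$ is negative definite on the two-dimensional space $PV$. Two of the $\cot\alpha_i$ are then negative, which proves Eq.~\eqref{eq:claim}.

Now let $N\ge2$ and let $t_*$ be small. If $\bar\varepsilon\le c$, Eq.~\eqref{eq:tau} gives $\tau_{N,M}\le2\bar t\le Ct_*$. Otherwise, Eq.~\eqref{eq:tbar} shows that $N\le C$ or $k^2\ge cM$. In both cases $1/k^2\le Ct_*$, and Eq.~\eqref{eq:claim} gives $\Theta_{N,M}>\pi$ at a time $t\le Ct_*$. This proves the upper bound in Eq.~\eqref{eq:all}.

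The diagonal case follows from Eq.~\eqref{eq:diagup} with $M=N$. For $N=1$, Eqs.~\eqref{eq:opt} and \eqref{eq:claim} give $\mathcal L_{1,M}\le2^{-1/2}$, as used in Sec.~\ref{sec:one}.

\section{Short-time expansion}\label{app:short}

Put $\mathcal R=(1+ikG)^{-1}$ and $\Delta=P(1-W)P=ikPF^\dagger\mathcal RFP$. Since $\|\mathcal R\|\le1$, the trace norm of $\Delta$ is at most $\theta=ktS(M)<1/2$.

Expand $\nu=\Tr[\rho\wedge^N(1-\Delta)]$ using the singular value decomposition of $\Delta$. Products of fermionic creation and annihilation operators of unit vectors have norm at most one, so the term of order $r$ is at most $\theta^r/r!$. Thus
\begin{equation}
1-|\nu|={\rm Re}\Tr[\rho_1\Delta]+O(k^2t^2M).
\end{equation}
By unitarity, the Hermitian part of $\Delta$ is
\begin{equation}
\tfrac12P(1-W)^\dagger(1-W)P=k^2PF^\dagger\mathcal R^\dagger B\mathcal RFP,
\end{equation}
where $\|B\|\le\sqrt{t/2\pi}$. We make two replacements in this expression.

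First, we replace each $e_j$ in $FP$ by the constant function $\mathbf 1$. Before and after this step the Hilbert--Schmidt norm is $\sqrt{tS(M)}$, and the difference has norm at most $2Mt\sqrt{tS(M)}$. The error is $O(k^2t^{5/2}M^{3/2})$, and the trace becomes $n(0)\,k^2\langle\mathcal R\mathbf 1,B\mathcal R\mathbf 1\rangle$.

Second, we replace $G$ by the operator $G_{\rm f}$ with the free kernel $(4\pi is)^{-1/2}$. It also satisfies Eq.~\eqref{eq:split}, and $\|G-G_{\rm f}\|\le Ct^{5/2}$. Since $n(0)\le\sqrt M$, the error is $O\big(\sqrt M\,k^2t^{7/2}(1+k\sqrt t)\big)$. Under the hypotheses of Eq.~\eqref{eq:short}, both errors are $O(k^2t^2M)$.

It remains to solve $u+ikG_{\rm f}u=\mathbf 1$, which is the familiar problem of a delta potential in free space~\cite{Gaveau}. With $z=e^{i\pi/4}k/2$, the Laplace transform of $u$ is $[\sqrt p\,(\sqrt p+z)]^{-1}$. Hence $u(s)=e^{z^2s}\erfc(z\sqrt s)$. The coefficient of $n(0)$ is
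\begin{equation}
k^2\,{\rm Re}\langle u,G_{\rm f}u\rangle={\rm Re}\Big[ik\int_0^tu(s)\,ds\Big]={\rm Re}\Big\{\frac{ik}{z^2}\Big[u(t)-1+2z\sqrt{t/\pi}\Big]\Big\}.
\end{equation}
Since $ik/z^2=4/k$, this is Eq.~\eqref{eq:b}.

\end{document}
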